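\documentclass[a4paper,12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The root $-n/d$ of a Bernstein polynomial: \\ stable counterexamples in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $f$ be a form of degree $d$ in $n$ variables. For hyperplane arrangements, and for projective hypersurfaces with isolated quasi-homogeneous singularities, it has recently been proved that $-n/d$ is a root of the Bernstein polynomial of $f$ unless $f$ has a continuous group of linear symmetries. We show that this principle fails for general forms, even under the stronger assumption that $f$ is stable in the sense of geometric invariant theory. For every $n\geq 3$ we give a stable form for which $-n/d$ is not a root. For $n\neq 7$ it defines a septic hypersurface with a single singular point. We also show that, for hypersurfaces with isolated singularities, the presence of the root is not determined by the topological type of the singularities: for every $n\geq 3$ it varies in an equisingular family.

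\parag{AMS Classification} 14 F 10, 32 S 40, 14 L 24.

\parag{Key words} Bernstein polynomial, $n/d$ conjecture, Milnor fiber, Gelfand--Leray form, stable hypersurface, monodromy conjecture.

\tableofcontents

\section*{Introduction}

Let $f\in\C[x_1,\dots,x_n]$ be a form of degree $d$ and let $b_f$ be its Bernstein polynomial. Blowing up the origin shows that $-n/d$ is a candidate pole of the motivic zeta function of $f$. The strong monodromy conjecture predicts that each actual pole is a root of $b_f$, so one needs to know when $b_f(-n/d)=0$. This is the $n/d$ problem.

Budur, Musta\c{t}\u{a} and Teitler conjectured in [BMT.11] that $-n/d$ is a root for every central, essential and indecomposable arrangement. Walther proved many cases in [Wa.17]. The conjecture is now a theorem of Davis and Yang [DY.26] and of Wu [Wu.26]. Bath and Veys [BV.26] consider projective hypersurfaces which are not cones and whose reduction has only isolated quasi-homogeneous singularities (see also Saito [S.26]). They prove that $-n/d$ fails to be a root if and only if it is not a root at any point of the projective hypersurface and $f$ is annihilated by a semi-simple linear vector field with non-zero trace.

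In both situations the following holds:
\begin{center}
$(*)$\quad {\em if no non-zero linear vector field annihilates $f$, then $b_f(-n/d)=0$.}
\end{center}
It is natural to ask whether $(*)$ holds for all forms, or at least for all stable ones. The stable version would settle the candidate pole $-n/d$ on the whole moduli space of stable hypersurfaces. We have not seen it stated as a conjecture, nor answered. We show that it is false for every $n\geq 3$.

\smallskip

In section 1 we recall the results that we use and relate the root $-n/d$ to the class of the volume form of the Milnor fiber.

\smallskip

In section 2 we prove the main result, theorem \ref{main}. For $n\neq 7$ the counterexample is
$$ q\cdot(zq^2-2xy^2q+y^5)+w_1^7+\dots+w_{n-3}^7,\qquad q=yz-x^2 .$$
It is stable and defines a hypersurface with only one singular point. So quasi-homogeneity cannot be removed from the theorem of Bath and Veys, even for stable hypersurfaces. The conic and the quintic in this formula are classical. The quintic is due to Yoshihara [Y.79], and the two curves are the special fibers of one of the pencils of H.~Kashiwara [HK.87]. These pencils were used for the monodromy conjecture in [ACLM.02], and the quintic appears as a stable curve in [ADL.24].

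\smallskip

In section 3 we give, for all $n\geq 3$ and $d\geq 5$ with $n\neq d$, an equisingular family of hypersurfaces with one singular point in which $-n/d$ is a root for every member except one. It has been known since Yano [Ya.78] that roots can jump in a $\mu$-constant family, and Walther [Wa.17] showed that the roots of an arrangement are not all combinatorial. Here the jump concerns $-n/d$ itself.

\smallskip

These results neither prove nor disprove the strong monodromy conjecture. They show that a proof has to take into account cancellations of the pole $-n/d$ which no linear symmetry explains.

\section{Preliminaries.}

\subsection{Roots and monodromy.}

Put $R=\C[x_1,\dots,x_n]$ and let $\D$ be its Weyl algebra. The {\bf Bernstein polynomial} $b_f$ of a non-constant $f\in R$ is the minimal polynomial of $s$ on
$$M_f=\D[s]f^s\big/\D[s]f^{s+1}.$$
It is the least common multiple of the local polynomials $b_{f,p}$, and it equals $b_{f,0}$ when $f$ is a form. We write $\mathcal R(f)$ for the set of opposites of the roots of $b_f(s)/(s+1)$. It consists of positive rational numbers [K.76]. We shall use the following results.

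\begin{enumerate}[(A)]
\item If $b_f(-\beta)=0$, then $\exp(-2i\pi\beta)$ is an eigenvalue of the monodromy on the cohomology of the Milnor fiber of $f$ at some point of $f^{-1}(0)$ ([K.83], [M.83]). If $p$ is an isolated singular point and $-\beta$ is a root of $b_{f,p}(s)/(s+1)$, it is an eigenvalue on the reduced cohomology at $p$ ([M.75]).
\item The order of an eigenvalue of the monodromy of a germ divides the multiplicity of some component of its total transform in an embedded resolution (see [A.75]).
\item If $f$ and $g$ are forms in disjoint sets of variables, then
$$\mathcal R(f+g)=\mathcal R(f)+\mathcal R(g).$$
This is a special case of [S.94, Theorem 0.8], which only requires a vector field $\xi$ with $\xi g=g$.
\end{enumerate}

From now on $f$ is a form of degree $d$. Its Milnor fiber at the origin is $F=\{f=1\}$, and the monodromy is the multiplication by $\exp(2i\pi/d)$. At a point $p\neq 0$, up to a unit and a change of coordinates, $f$ is a local equation of the projective hypersurface, viewed as a function of one more variable. So it has the same local Bernstein polynomial and monodromy as this equation.

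\subsection{The class of the volume form.}

Put $\alpha=n/d$ and $dx=dx_1\wedge\dots\wedge dx_n$, and let $E=\sum x_i\partial_i$. The {\bf volume form} of $F$ is
$$\omega_f=\frac{dx}{df}=\frac1d\,(\iota_Edx)\big|_F .$$
The next proposition is essentially known: compare [Wa.05] for i) and [S.07, Theorem 2] for ii). We give a direct proof.

\begin{prop}\label{criterion}
\begin{enumerate}[i)]
\item If $\omega_f$ is not exact, then $b_f(-\alpha)=0$.
\item Assume that $b_{f,p}(-\alpha-j)\neq0$ for all $p\neq0$ and all integers $j\geq0$. If $\omega_f$ is exact, then $b_f(-\alpha)\neq0$.
\end{enumerate}
\end{prop}

\parag{Proof} The map $F\times\C^*\to\{f\neq0\}$, $(y,\rho)\mapsto\rho y$, is a cyclic covering of degree $d$ on which $f=\rho^d$. The form $f^{-\alpha}dx$ becomes a non-zero constant multiple of $(d\rho/\rho)\wedge\omega_f$. By the K\"unneth formula this form is exact if and only if $\omega_f$ is exact. In that case it has an algebraic primitive, which we may project on the eigenspace of the covering group containing $\rho^{-n}$. Therefore $\omega_f$ is exact if and only if
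\begin{equation}\label{exact}
f^{-\alpha}=\sum_i\partial_i(g_if^{-\alpha})\quad\text{for some } g_i\in R[1/f].
\end{equation}

To prove i), write $b_f(s)f^s=P(s)f^{s+1}$. We may assume that $P$ is homogeneous of degree $-d$. As this degree is negative, $P=\sum\partial_iP_i$ with $P_i\in\D[s]$. If $b_f(-\alpha)\neq0$, the substitution $s=-\alpha$ gives (\ref{exact}).

To prove ii), let $L$ and $L_k$ be the localizations of $R[1/f,s]f^s$ and of $\D[s]f^{s+k}$ at the ideal $(s+\alpha)$ of $\C[s]$. Then $L$ is the union of the $L_{-j}$. The quotient $L_{-j}/L_{-j+1}$ is isomorphic to the generalized eigenspace of $s$ on $M_f$ for the eigenvalue $-\alpha-j$. For $j\geq0$ it is supported at the origin by assumption. By Kashiwara's equivalence it is a direct sum of copies of $\C[\partial_1,\dots,\partial_n]\delta_0$.

For a $\D$-module $N$ put $H(N)=N/\sum\partial_iN$. The above quotients are free over $\C[\partial_1,\dots,\partial_n]$, so the map $H(L_0)\to H(L)$ is injective.

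We may choose the $g_i$ in (\ref{exact}) homogeneous of degree $1$. Then $h=\sum g_i\,\partial_if/f$ has degree $0$, and
$$\sum_i\partial_i(g_if^s)=f^s+(s+\alpha)hf^s,\qquad \sum_i\partial_i(x_ihf^s)=d\,(s+\alpha)hf^s .$$
So the class of $f^s$ is zero in $H(L)$, hence in $H(L_0)$, hence in $H(N)$ for $N=L_0/L_1$.

The operator $\varepsilon=\sum\partial_ix_i$ is semi-simple on $N$, and its kernel maps isomorphically onto $H(N)$. The class $u$ of $f^s$ in $N$ satisfies $\varepsilon u=d\,(s+\alpha)u$. Since $s+\alpha$ is nilpotent on $N$ and commutes with $\varepsilon$, we get $\varepsilon u=0$. Thus $u=0$ and $N=0$, which means that $b_f(-\alpha)\neq0$. $\hfill\blacksquare$

\subsection{Stable forms.}

\begin{defn}
A form in $n\geq2$ variables is {\bf stable} when its orbit under $SL_n(\C)$ is closed and its stabilizer is finite.
\end{defn}

No non-zero linear vector field $\delta$ annihilates a stable form $f$. Indeed the traceless field $\delta-({\rm tr}\,\delta/n)E$ multiplies $f$ by $-d\,{\rm tr}\,\delta/n$. As the orbit is closed we get ${\rm tr}\,\delta=0$, and then $\delta=0$.

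We shall use two classical criteria.
\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item (Hilbert--Mumford, [MFK.94]) Give linear coordinates $X,Y,Z$ the weights $r,r',0$, where $0\leq r\leq r'$ and $r'>0$. Let $v(f)$ be the smallest weight of a monomial of $f$. A ternary form $f$ is stable if and only if $v(f)<d(r+r')/3$ for all choices of coordinates and weights.
\item (Kempf--Ness, [KN.79]) Endow $R$ with the Hermitian product for which $\partial_i$ is adjoint to $x_i$. An orbit is closed if and only if it contains a form $f$ for which the matrix $\big(\langle\partial_if,\partial_jf\rangle\big)_{i,j}$ is scalar.
\end{enumerate}

\begin{lemma}\label{sum}
If $f(x)$ is a stable form of degree $d\geq3$ and $w$ is a new variable, then $f+w^d$ is stable.
\end{lemma}

\parag{Proof} Stability is invariant under linear changes of coordinates. By (E) we may assume that $\langle\partial_if,\partial_jf\rangle=\kappa\,\delta_{ij}$ with $\kappa>0$. The monomial $w^{d-1}$ is orthogonal to all the $\partial_if$. So for a suitable $c>0$ the matrix attached to $f+cw^d$ is scalar, and the orbit of this form is closed.

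Write a linear vector field as $\delta=\delta_0+w\delta_1+\ell\,\partial_w$. Here $\delta_0$ is a linear field in the variables $x$, the field $\delta_1$ is a constant one in these variables, and $\ell$ is a linear form in $(x,w)$. Then
$$\delta(f+w^d)=\delta_0f+w\,\delta_1f+d\,\ell\,w^{d-1}.$$
If this vanishes, each of the three terms vanishes, because $d-1\geq2$. So $\ell=0$, and the linear fields $\delta_0$ and $x_1\delta_1$ annihilate $f$. Hence $\delta=0$. $\hfill\blacksquare$

\section{Stable forms without the root $-n/d$.}

\subsection{The main theorem.}

Consider the ternary forms
$$q=yz-x^2,\qquad G=xq-y^3,\qquad C=zq^2-2xy^2q+y^5 ,$$
of degrees $2$, $3$ and $5$. Since $yz=q+x^2$, they satisfy
\begin{equation}\label{identity}
y\,C=q^3+G^2 .
\end{equation}

\begin{thm}\label{main}
Let $(a,d)$ be $(1,7)$ or $(3,11)$, let $n\geq3$ with $n\neq d$, and put
$$f_n=q^aC+w_1^d+\dots+w_{n-3}^d .$$
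\begin{enumerate}[i)]
\item The form $f_n$ is stable.
\item The number $-n/d$ is not a root of the Bernstein polynomial of $f_n$.
\item For $d=7$ the hypersurface $\{f_n=0\}\subset\PP^{n-1}$ is reduced and has exactly one singular point.
\end{enumerate}
\end{thm}

\begin{cor}
Let $n\geq2$. The assertion ``$b_f(-n/d)=0$ for every stable form $f$ in $n$ variables'' holds if and only if $n=2$.
\end{cor}

\parag{Proof of the corollary} For $n\geq3$ apply the theorem, with $d=11$ when $n=7$. The linear factors of a stable binary form have multiplicity smaller than $d/2$. So its log canonical threshold is $2/d$, and the opposite of this threshold is a root of $b_f$ ([Ko.97, Theorem 10.6]). $\hfill\blacksquare$

\subsection{The case of three variables.}

We begin with the singularities of the curve $\{qC=0\}$. Let $o=[0:0:1]$.

\begin{lemma}\label{curve}
The smooth conic $\{q=0\}$ meets the quintic $\{C=0\}$ only at $o$, with multiplicity $10$. The quintic is smooth outside $o$ and has at $o$ a singularity of type $A_{12}$. Every line through $o$ meets it there with multiplicity at most $4$.
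\end{lemma}

\parag{Proof} On the conic we have $C=y^5$ and $yz=x^2$. This gives the first assertion.

Consider a point of $\C^3$ where $C=0$ and $q\neq0$. If $y=0$ we have $\partial C/\partial z=q^2\neq0$. If $y\neq0$, then (\ref{identity}) gives $y\,dC=3q^2dq+2G\,dG$ at this point. This is not zero, because $\partial(q,G)/\partial(x,z)=-yq$. So the quintic is smooth outside $o$.

In the chart $z=1$ put $\eta=q-xy^2$. Then $(x,\eta)$ are local coordinates at $o$ and
$$C=\eta^2+y^4q,\qquad y=x^2+q,\qquad q=\eta+xy^2 .$$
Give $x$ and $\eta$ the weights $2$ and $13$. The initial parts of $y$ and $q$ are $x^2$ and $x^5$. So the initial part of $C$ is $\eta^2+x^{13}$, and the singularity is of type $A_{12}$. Its tangent line is $y=0$, on which $C=zx^4$. The other lines through $o$ meet the quintic there with multiplicity $2$. $\hfill\blacksquare$\\

The next lemma is the reason for the absence of the root.

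\begin{lemma}\label{chart}
The map $(q,C,G)$ is an isomorphism from $\{qC\neq0\}\subset\C^3$ onto $\C^*\times\C^*\times\C$.
\end{lemma}

\parag{Proof} Let $(u,v,t)\in\C^*\times\C^*\times\C$. By (\ref{identity}) and the definitions of $G$ and $C$, the only possible preimage is given by
$$y=\frac{u^3+t^2}{v},\qquad x=\frac{t+y^3}{u},\qquad z=\frac{v+2xy^2u-y^5}{u^2}.$$
These are regular functions of $(u,v,t)$. They satisfy
$$u^2yz=u^3+t^2+2(t+y^3)y^3-y^6=u^3+(t+y^3)^2=u^3+u^2x^2 .$$
Hence $q=u$ at this point, and then $G=t$ and $C=v$. $\hfill\blacksquare$

\begin{prop}\label{plane}
For $(a,d)=(1,7)$ or $(3,11)$, the form $f_3=q^aC$ is stable, and every element of $\mathcal R(f_3)\cap\frac1d\Z$ is an integer.
\end{prop}

\parag{Proof} Choose coordinates and weights as in (D), and let $P$ be the point $X=Y=0$. The discriminant of $q$ is not zero, so one of the terms of this determinant is not zero. This gives $v(q)\leq 2(r+r')/3$.

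We always have $v(C)\leq r'\cdot{\rm mult}_P\,C$. If $P\neq o$ this gives $v(C)\leq r'$. If $P=o$ it gives $v(C)\leq2r'$. In this case, restricting $C$ to the line $Y=0$ and using lemma \ref{curve}, we also get $v(C)\leq4r$. So in all cases $v(C)\leq4(r+r')/3$, and
$$v(f_3)=a\,v(q)+v(C)\leq(2a+4)\frac{r+r'}3<d\,\frac{r+r'}3 .$$
Thus $f_3$ is stable.

As $d$ is prime, it is enough by (A) to show that no local monodromy of $f_3$ has an eigenvalue of order $d$.

By lemma \ref{chart}, the map $(q,G)$ identifies the Milnor fiber $\{q^aC=1\}$ with $\C^*\times\C$. The monodromy becomes $(u,t)\mapsto(\zeta^2u,\zeta^3t)$ with $\zeta=\exp(2i\pi/d)$. It is homotopic to the identity, so the only eigenvalue at the origin is $1$.

At a point of the curve other than $o$, the orders of the eigenvalues divide $a$.

There remains the point $o$. The minimal embedded resolution of an $A_{12}$ singularity consists of eight blow-ups, with multiplicity sequence $(2,2,2,2,2,2,1,1)$. The conic is smooth and meets the quintic with multiplicity $10$. So it passes through exactly the first five centers, and its strict transform then meets the fifth exceptional curve transversally, away from all other components. Hence this is also a resolution of $qC$. The multiplicities along the exceptional curves are
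$$\begin{array}{c|cccccccc}
q&1&2&3&4&5&5&5&10\\
C&2&4&6&8&10&12&13&26\\ \hline
qC&3&6&9&12&15&17&18&36\\
q^3C&5&10&15&20&25&27&28&56
\end{array}$$
The third row contains no multiple of $7$, and the fourth row contains no multiple of $11$. We conclude by (B). $\hfill\blacksquare$

\subsection{The case of any number of variables.}

\parag{Proof of theorem \ref{main}} Assertion i) follows from proposition \ref{plane} and lemma \ref{sum}, by induction on $n$.

We have $\mathcal R(w^d)=\{1/d,\dots,(d-1)/d\}$. Assume that $-n/d$ is a root of $b_{f_n}$. As $n\neq d$, the number $n/d$ lies in $\mathcal R(f_n)$. By (C) we may write
$$\frac nd=\beta+\frac{j_1+\dots+j_{n-3}}d\qquad\text{with }\ \beta\in\mathcal R(f_3),\quad 1\leq j_i\leq d-1 .$$
Then $\beta\in\frac1d\Z$ and $0<\beta\leq3/d<1$. This contradicts proposition \ref{plane} and proves ii).

For $d=7$, a critical point of $f_n$ has $w=0$ and is critical for $qC$. By lemma \ref{curve} these points form the line over $o$. This proves iii). $\hfill\blacksquare$

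\parag{Remarks}
\begin{enumerate}
\item For $d=7$ and $n\geq4$ the hypersurface is normal and irreducible. The log discrepancies of the eight exceptional curves are $2,3,4,5,6,7,8,15$. So the log canonical threshold of $qC$ is $6/15=2/5$, which is smaller than $3/7$. By (C) the smallest element of $\mathcal R(f_n)$ is
$$\frac25+\frac{n-3}7=\frac n7-\frac1{35}.$$
For $n\geq8$ this exceeds $1$, so the singular point is rational by [S.93]. Thus $(*)$ fails even for stable Fano hypersurfaces with a single rational singular point.
\item The monodromy conjecture for the topological zeta function of reduced ternary forms is proved in [ACLM.02]. So $-3/7$ is not a pole of the zeta function of $qC$. This form has no continuous linear symmetry, but by lemma \ref{chart} the rescaling of $G$ is a non-linear action of $\C^*$ on $\{qC\neq0\}$ which preserves it. $\hfill\square$
\end{enumerate}

\section{Variation in an equisingular family.}

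\subsection{The family.}

Fix $n\geq3$ and $d\geq5$ with $n\neq d$, and put $m=n-2$. We use the variables $x,y_1,\dots,y_m,z$. Let $g=y_1^d+\dots+y_m^d$ and, for $(b,c)\in\C^2$,
$$f_{b,c}=zx^{d-1}+g(y)+b\,x^{d-3}y_1^3+c\,x^{d-2}y_1^2 .$$
We denote by $F_{b,c}$ its Milnor fiber and by $\omega_{b,c}$ its volume form. For $n=3$ these fibers are surfaces of Danielewski type.

\begin{thm}\label{family}
For each $c\in\C$ the hypersurface $\{f_{1,c}=0\}\subset\PP^{n-1}$ has exactly one singular point. It is semi-quasi-homogeneous with principal part $x^{d-1}+g(y)$, so its topological type does not depend on $c$. The number $-n/d$ is a root of the Bernstein polynomial of $f_{1,c}$ if and only if $c\neq0$.
\end{thm}

The proof rests on the following description of the top cohomology of $F=F_{b,c}$. Let $\Gamma=\{g=1\}\subset\C^m$. The divisor $Z=F\cap\{x=0\}$ is smooth and equal to $\Gamma\times\C$. The map $(x,y)$ identifies $F\setminus Z$ with $\C^*\times\C^m$. As $n-1\geq2$, we obtain a Gysin sequence
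\begin{equation}\label{gysin}
H^{n-2}(\C^*\times\C^m)\longrightarrow H^{m-1}(Z)\overset{\gamma}{\longrightarrow}H^{n-1}(F)\longrightarrow0 .
\end{equation}
The image of the first map is zero for $n\geq4$, and consists of the constants for $n=3$. So $\gamma$ induces an isomorphism from the reduced cohomology $\tilde H^{m-1}(\Gamma)$ onto $H^{n-1}(F)$.

\subsection{The periods of the volume form.}

For $t\in\C^*$ put $\tau_t(x,y,z)=(tx,y,t^{1-d}z)$. We have
\begin{equation}\label{scaling}
f_{b,c}\circ\tau_t=f_{t^{d-3}b,\,t^{d-2}c},\qquad \det\tau_t=t^{2-d}.
\end{equation}

\begin{lemma}\label{zero}
The form $\omega_{1,0}$ is exact.
\end{lemma}

\parag{Proof} Let $t$ be a primitive root of unity of order $d-3\geq2$. By (\ref{scaling}), $\tau_t$ is an automorphism of $F_{1,0}$ which multiplies $\omega_{1,0}$ by $t^{2-d}=t^{-1}\neq1$. It preserves $Z=\Gamma\times\C$ and is the identity on the factor $\Gamma$. So it acts trivially on $H^{m-1}(Z)$, and by (\ref{gysin}) on $H^{n-1}(F_{1,0})$. The class of $\omega_{1,0}$ is therefore zero. $\hfill\blacksquare$

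\begin{lemma}\label{nonzero}
For $c\neq0$ the form $\omega_{1,c}$ is not exact.
\end{lemma}

\parag{Proof} We first show that $\theta=x^{d-2}y_1^2\,\omega_{0,0}$ is not exact on $F_{0,0}$. Put $dy=dy_1\wedge\dots\wedge dy_m$ and
$$\varphi=\frac{y_1^2}{m+2}\ \iota_{\sum y_i\partial_{y_i}}dy,$$
so that $d\varphi=y_1^2\,dy$. Outside $Z$ we have $\omega_{0,0}=\pm x^{1-d}dx\wedge dy$. Hence
$$\theta=\pm\, d\Big(\frac{dx}x\wedge\varphi\Big).$$
The form in brackets has a logarithmic pole along $Z$ with residue $\varphi|_Z$. So the class of $\theta$ is a non-zero multiple of $\gamma[\varphi|_Z]$.

Now $\varphi|_\Gamma$ is a non-zero multiple of $y_1^2\,dy/dg$. The forms $y^k\,dy/dg$ with $0\leq k_i\leq d-2$ give the classical basis of $\tilde H^{m-1}(\Gamma)$. So this class is not zero, and neither is the class of $\theta$. Choose a compact cycle $\Lambda$ in $F_{0,0}$ such that $\int_\Lambda\theta\neq0$.

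For $(b,c)$ close to $(0,0)$, the function $f_{b,c}$ is close to $1$ near $\Lambda$. The map $p\mapsto f_{b,c}(p)^{-1/d}p$ sends $\Lambda$ to a cycle $\Lambda_{b,c}$ in $F_{b,c}$. By homogeneity,
$$I(b,c):=\int_{\Lambda_{b,c}}\omega_{b,c}=\int_\Lambda f_{b,c}^{-n/d}\,\omega_{0,0}.$$
This function is holomorphic near $(0,0)$, and
$$\frac{\partial I}{\partial c}(0,0)=-\frac nd\int_\Lambda\theta\neq0 .$$
For $t$ close to $1$ the cycle $\tau_t\Lambda$ is a small deformation of $\Lambda$ in $F_{0,0}$, so it may replace $\Lambda$ in the last integral defining $I$. Then (\ref{scaling}) gives
$$I(t^{d-3}b,t^{d-2}c)=t^{d-2}I(b,c).$$
As $d\geq5$, the only solution of $(d-3)i+(d-2)j=d-2$ in non-negative integers is $(i,j)=(0,1)$. Hence $I(b,c)=\kappa\,c$ with $\kappa\neq0$.

So $\omega_{b,c}$ is not exact when $(b,c)$ is small and $c\neq0$. Finally, for any $c\neq0$ and small $t\neq0$, the map $\tau_t$ is an isomorphism from $F_{t^{d-3},\,t^{d-2}c}$ onto $F_{1,c}$ which preserves the volume forms up to a non-zero constant. $\hfill\blacksquare$

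\parag{Proof of theorem \ref{family}} At a critical point of $f_{1,c}$, the derivative in $z$ gives $x=0$. The derivatives in $y$ then give $y=0$. So there is exactly one singular point. Work in the chart $z=1$, and give $x$ the weight $1/(d-1)$ and each $y_i$ the weight $1/d$. The monomials $x^{d-3}y_1^3$ and $x^{d-2}y_1^2$ have weight larger than $1$, so the principal part is $x^{d-1}+g(y)$.

The eigenvalues of the monodromy on the reduced cohomology at this point are therefore
$$\exp 2i\pi\Big(\frac j{d-1}+\frac{l_1+\dots+l_m}d\Big),\qquad 1\leq j\leq d-2,\quad 1\leq l_i\leq d-1 .$$
None of them is a $d$-th root of unity. By (A), the only root in $\frac1d\Z$ of a local Bernstein polynomial of $f_{1,c}$ outside the origin is $-1$. As $n\neq d$, the assumption of proposition \ref{criterion} ii) is satisfied. So $-n/d$ is a root if and only if $\omega_{1,c}$ is not exact. We conclude by lemmas \ref{zero} and \ref{nonzero}. $\hfill\blacksquare$

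\section*{Bibliography}

\begin{itemize}

\item{[A.75]} A'Campo, N. {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), p. 233-248.

\item{[ACLM.02]} Artal Bartolo, E., Cassou-Nogu\`es, Pi., Luengo, I. and Melle Hern\'andez, A. {\it Monodromy conjecture for some surface singularities}, Ann. Sci. \'Ec. Norm. Sup. 35 (2002), p. 605-640.

\item{[ADL.24]} Ascher, K., DeVleming, K. and Liu, Y. {\it Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. 128 (2024).

\item{[BMT.11]} Budur, N., Musta\c{t}\u{a}, M. and Teitler, Z. {\it The monodromy conjecture for hyperplane arrangements}, Geom. Dedicata 153 (2011), p. 131-137.

\item{[BV.26]} Bath, D. and Veys, W. {\it The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables}, arXiv:2602.20922.

\item{[DY.26]} Davis, D. and Yang, R. {\it Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

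\item{[HK.87]} Kashiwara, H. {\it Fonctions rationnelles de type $(0,1)$ sur le plan projectif complexe}, Osaka J. Math. 24 (1987), p. 521-577.

\item{[K.76]} Kashiwara, M. {\it B-functions and holonomic systems}, Invent. Math. 38 (1976), p. 33-53.

\item{[K.83]} Kashiwara, M. {\it Vanishing cycle sheaves and holonomic systems of differential equations}, in Lect. Notes in Math. 1016, Springer (1983), p. 134-142.

\item{[KN.79]} Kempf, G. and Ness, L. {\it The length of vectors in representation spaces}, in Lect. Notes in Math. 732, Springer (1979), p. 233-243.

\item{[Ko.97]} Koll\'ar, J. {\it Singularities of pairs}, in Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc. (1997), p. 221-287.

\item{[M.75]} Malgrange, B. {\it Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, in Lect. Notes in Math. 459, Springer (1975), p. 98-119.

\item{[M.83]} Malgrange, B. {\it Polyn\^omes de Bernstein-Sato et cohomologie \'evanescente}, Ast\'erisque 101-102 (1983), p. 243-267.

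\item{[MFK.94]} Mumford, D., Fogarty, J. and Kirwan, F. {\it Geometric invariant theory}, third edition, Springer (1994).

\item{[S.93]} Saito, M. {\it On b-function, spectrum and rational singularity}, Math. Ann. 295 (1993), p. 51-74.

\item{[S.94]} Saito, M. {\it On microlocal b-function}, Bull. Soc. Math. France 122 (1994), p. 163-184.

\item{[S.07]} Saito, M. {\it Multiplier ideals, b-function, and spectrum of a hypersurface singularity}, Compos. Math. 143 (2007), p. 1050-1068.

\item{[S.26]} Saito, M. {\it Strong monodromy conjecture for defining polynomials of projective hypersurfaces having only weighted homogeneous isolated singularities}, arXiv:2602.24153.

\item{[Wa.05]} Walther, U. {\it Bernstein-Sato polynomial versus cohomology of the Milnor fiber for generic hyperplane arrangements}, Compos. Math. 141 (2005), p. 121-145.

\item{[Wa.17]} Walther, U. {\it The Jacobian module, the Milnor fiber, and the D-module generated by $f^s$}, Invent. Math. 207 (2017), p. 1239-1287.

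\item{[Wu.26]} Wu, L. {\it The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\item{[Ya.78]} Yano, T. {\it On the theory of b-functions}, Publ. Res. Inst. Math. Sci. 14 (1978), p. 111-202.

\item{[Y.79]} Yoshihara, H. {\it On plane rational curves}, Proc. Japan Acad. Ser. A 55 (1979), p. 152-155.

\end{itemize}

\end{document}
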